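\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newenvironment{announced}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

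\title{Saddle towers with prescribed ends in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that Karcher's whole family of saddle towers has a counterpart in Heisenberg space, for every value of the vertical period. In particular, $2n\geq4$ distinct horizontal unit vectors are the directions of the ends of a saddle tower if and only if they add up to zero. No symmetry is used: the surfaces are obtained from the Euclidean ones by a degree argument, which rests on a compactness theorem. We also prove that the tower is unique up to translations when it has four ends or when its period is small.
\end{abstract}

\noindent\textit{Mathematics Subject Classification:} \emph{53A10, 53C42}.

\section{Introduction}

Periodic minimal surfaces in homogeneous $3$-spaces are usually built by reflecting a fundamental piece. In $\R^3$ and $\mathbb H^2\times\R$, conjugation and mirror planes make this method very flexible. Heisenberg space $\Nil_3$ has no mirror planes, and reflection there requires the surface to contain geodesics, which severely restricts its shape.

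This paper is about \emph{saddle towers}. These are connected, properly embedded, non-planar minimal surfaces, invariant under a vertical translation, whose quotient has genus zero and finitely many ends, each asymptotic to a vertical half-plane (see Definitions~\ref{def:end} and~\ref{def:tower}). In $\R^3$, the examples with four ends are due to Scherk~\cite{Sc}. Karcher~\cite{Ka} found a $(2n-3)$-parameter family with $2n$ ends, and P\'erez and Traizet~\cite{PT} proved that there are no others. Towers in $\mathbb H^2\times\R$ were obtained by Morabito and Rodr\'iguez~\cite{MoRo} and by Pyo~\cite{Py}. In $\Nil_3$, Menezes~\cite{Me} constructed a singly periodic Scherk surface, and Cartier~\cite{Ca} constructed, for every $n\geq2$ and every period, a tower whose $2n$ ends make equal angles $\pi/n$. Both use a Plateau problem followed by reflections. To our knowledge, no tower with unequal angles was known in $\Nil_3$.

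Let $v=(v_1,\dots,v_{2n})$, $n\geq2$, be unit vectors of $\R^2$ listed in counterclockwise order, repetitions being allowed. We call $v$ \emph{admissible} if $\sum v_k=0$, the $v_k$ are not all parallel and, when $n\geq3$, at most $2n-3$ of them are parallel to any one line. In the terminology of~\cite{PT}, the convex polygon with edges $v_k$ is neither degenerate nor special. The admissible lists are exactly the lists of directions of Euclidean towers. We prove that all of them occur in $\Nil_3$:

\begin{announced}{thm:exist}
For every admissible list $v$ and every $L>0$, there is a saddle tower of period $L$ in $\Nil_3$ whose ends have directions $v_1,\dots,v_{2n}$. In particular, $2n\geq4$ pairwise distinct unit vectors are the directions of a saddle tower of period $L$ if and only if their sum is zero.
\end{announced}

For each period, the single list treated in~\cite{Ca} is thus replaced by $2n-3$ parameters modulo rotations. Since $\Nil_3$ has no homotheties, the period is a genuine further parameter.

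After rescaling, letting $L\to0$ turns $\Nil_3$ into $\R^3$. We follow the towers from $L=0$ by a mod $2$ degree argument (Section~\ref{sec:towers}), in the spirit of White~\cite{Wh} and of the continuity method of~\cite{PT}. The main difficulty is compactness (Section~\ref{sec:compact}), because the Euclidean control of area and total curvature is not available. We obtain linear area growth from a conservation law, and a curvature bound from the fact that the flux takes finitely many values. Admissibility then prevents a tower from breaking into smaller ones. The same compactness theorem leads to uniqueness results:

\begin{announced}{thm:unique}
Let $v$ be admissible. The saddle tower of period $L$ with directions $v$ is unique up to translations if $n=2$ and $L>0$ is arbitrary, or if $n\geq3$ and $L$ is smaller than a constant depending on $v$. In particular, saddle towers with four ends in $\Nil_3$ are classified up to isometry by their period and by an angle in $(0,\pi/2]$.
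\end{announced}

This falls short of a full analogue of~\cite{PT} in two respects. We do not prove uniqueness for $n\geq3$ and large periods. Nor do we exclude the special lists, those in which $n\geq3$ and exactly $2n-2$ vectors are parallel to one line.

\section{Preliminaries}

\subsection{A family of quotients}

For $\tau\in\R$, let $\Nil_3(\tau)$ be $\R^3$ with the metric
\[
dx^2+dy^2+\omega^2,\qquad \omega=dz+\tau(y\,dx-x\,dy).
\]
Heisenberg space is $\Nil_3(1/2)$ and Euclidean space is $\Nil_3(0)$. Multiplication of the coordinates by $2\pi/L$ is a homothety from $\Nil_3$ onto $\Nil_3(L/4\pi)$. We therefore fix the period and let $\tau$ vary: we work in the quotient $M_\tau$ of $\Nil_3(\tau)$ by $z\mapsto z+2\pi$. We write $\Sp^1=\R/2\pi\Z$ and $\Pi(x,y,z)=(x,y)$. The preimage under $\Pi$ of a line is a minimal flat cylinder, still called a \emph{vertical plane}.

The frame $E_1=\partial_x-\tau y\partial_z$, $E_2=\partial_y+\tau x\partial_z$, $E_3=\partial_z$ is orthonormal and left invariant. The unit normal of an oriented surface is written $N=(N_1,N_2,\nu)\in\Sp^2$ in this frame. The translations and the rotations about the fiber over $q\in\R^2$ are generated by the Killing fields
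\begin{gather*}
F_1=E_1+2\tau yE_3,\qquad F_2=E_2-2\tau xE_3,\qquad F_3=E_3,\\
R_q=-(y-q_2)E_1+(x-q_1)E_2-\tau|\Pi-q|^2E_3.
\end{gather*}
On a minimal surface, the functions $J_i=\langle F_i,N\rangle$ are Jacobi functions, and $J_3=\nu$.

The flux of a Killing field across a closed curve $\gamma$ in a minimal surface depends only on the homology class of $\gamma$. Let $\Phi(\gamma)\in\R^2$ be the flux of $(F_1,F_2)$, and let $T_q(\gamma)$ be the flux of $R_q$. Suppose that the \emph{vertical flux}, that of $F_3$, is zero. Then $\Phi$ is unchanged when the surface is translated, and
\[
T_q=T_0+q_2\Phi_1-q_1\Phi_2.
\]
If moreover $\Phi\neq0$, then $\{q\mid T_q=0\}$ is a line parallel to $\Phi$, the \emph{axis} of $\gamma$. For a fiber in a vertical plane $P$, we have $|\Phi|=2\pi$ and the axis is $\Pi(P)$.

A conformal immersion is minimal if and only if it is harmonic. The Euler--Lagrange equations of the energy $\int|dx|^2+|dy|^2+|\omega|^2$ are
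\begin{equation}\label{eq:harm}
d{*\omega}=0,\qquad d{*dx}=-2\tau\,dy\wedge{*\omega},\qquad d{*dy}=2\tau\,dx\wedge{*\omega}.
\end{equation}
The periods of $*\omega$ are the vertical fluxes. If they vanish, then $*\omega=dt$ for some function $t$. Since $d\omega=-2\tau\,dx\wedge dy$, the map $Y=(x,y,t)$ then satisfies
\begin{equation}\label{eq:sys}
d{*dY}=2\tau\,(dt\wedge dy,\ dx\wedge dt,\ dx\wedge dy),\qquad x_w^2+y_w^2-t_w^2=0,
\end{equation}
where $w$ is a holomorphic coordinate. This is the conformal form of Lee's duality~\cite{Le} with surfaces of constant mean curvature in Minkowski space.

\subsection{Scherk ends}

Given an oriented line of $\R^2$, move it to the $x$-axis by an isometry and replace $z$ by $z-\tau xy$. We call the resulting coordinates \emph{adapted} to the line. In them $\omega=dz+2\tau y\,dx$. A graph $y=f(x,z)$ has normal $N=(-Df,1,-f_z)/W$, where $D=\partial_x-2\tau f\partial_z$ and $W^2=1+(Df)^2+f_z^2$. It is minimal if and only if
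\begin{equation}\label{eq:graph}
D(Df/W)+\partial_z(f_z/W)=0.
\end{equation}

\begin{definition}\label{def:end}
A \emph{Scherk end} is a minimal surface which, in coordinates adapted to some oriented line, is a graph over $[x_0,\infty)\times\Sp^1$ of a function $f$ tending to $0$ at infinity with all its derivatives. Its \emph{direction} is the unit vector directing the line.
\end{definition}

On an end, every estimate $O(\cdot)$ is meant to hold for all derivatives in the cylindrical variables as well. The following lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:end}
Given $\tau_0$, there is $\eps_0>0$ such that the following holds for $|\tau|\leq\tau_0$.
\begin{enumerate}
\item If $f$ solves \eqref{eq:graph} on $[0,\infty)\times\Sp^1$ and $\|f\|_{C^4}\leq\eps_0$, then $f=c+O(e^{-3x/4})$ on $\{x\geq1\}$ for some $c\in\R$, with uniform constants. In particular its graph is a Scherk end. If $c=0$, then $f=\Re(\lambda e^{-x-iz})+O(e^{-3x/2})$ for some $\lambda\in\C$.
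\item Two disjoint Scherk ends are not asymptotic to the same half-plane.
\item A Scherk end is conformally a punctured disk. If $\zeta=e^{-s-i\varphi}$ is a holomorphic coordinate centered at the puncture, then $s+i\varphi=x\pm iz+\const+O(e^{-3x/4})$.
\end{enumerate}
\end{lemma}

\subsection{Towers}

\begin{proposition}\label{prop:basic}
Let $\Sigma\subset M_\tau$ be a connected, properly embedded minimal surface of genus zero with finitely many ends, all of them Scherk ends. List the ends counterclockwise and let $v_k$ be their directions.
\begin{enumerate}
\item $\Sigma$ separates $M_\tau$, it has an even number $2n$ of ends, and $\sum v_k=0$. Every closed curve has zero vertical flux. For a simple closed curve, $\Phi=2\pi\sum_{k\in I}v_k$, where $I$ is the set of ends on one side of it.
\item For one of the two orientations of $\Sigma$, we have on the $k$-th end
\[
Y=\ell_ks+\const+O(e^{-3s/4}),\qquad\text{where }\ell_k=\big(v_k,(-1)^k\big).
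\]
\item If all the $v_k$ are parallel, then $\Sigma$ is a vertical plane.
\item If $e\in\Sp^1\times\{0\}\subset\Sp^2$ is orthogonal to none of the $v_k$, then $N=e$ at no more than $2n-2$ points.
\end{enumerate}
\end{proposition}

\begin{proof}
The fiber generates $H_1(M_\tau)$ and some fiber misses $\Sigma$, so $\Sigma$ separates. Hence the normal points alternately clockwise and counterclockwise on successive ends, and their number is even. By the exponential decay in Lemma~\ref{lem:end}, a loop around the $k$-th end has the same fluxes as a fiber in the asymptotic plane. These loops generate $H_1(\Sigma)$ and their sum is zero, which gives Point~1. On an end, $dt=*\omega=\pm dx+O(e^{-3x/4})$ in adapted coordinates, and the sign alternates with the normal. This gives Point~2.

If all the $v_k$ are parallel to the $x$-axis, then $y$ is bounded. By \eqref{eq:harm},
\[
|\Delta y|=2|\tau N_1\nu|\leq|\tau|\,|\nabla y|^2.
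\]
So $e^{(|\tau|+1)y}$ is a bounded subharmonic function on a punctured sphere, and it is constant. This proves Point~3.

For Point~4, the critical points of $\langle\Pi,e\rangle$ are the points where $N=\pm e$. At such a point $\Sigma$ is tangent to a vertical plane. Since both surfaces are minimal, the critical point is isolated and has negative index. The gradient is transverse to distant circles on each end, so the indices add up to $\chi(\Sigma)=2-2n$.
\end{proof}

\begin{definition}\label{def:tower}
A \emph{tower} is a surface as in Proposition~\ref{prop:basic} which is not a vertical plane. It is \emph{nondegenerate} if its bounded Jacobi functions are the linear combinations of $J_1,J_2,J_3$.
\end{definition}

The lift of a tower to $\Nil_3(\tau)$ is connected, since a loop around an end generates $\pi_1(M_\tau)$. These lifts are the saddle towers of the introduction. By Proposition~\ref{prop:basic}, a tower has at least four ends, and consecutive directions make an angle less than $\pi$.

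\subsection{Euclidean towers}

\begin{theorem}[Karcher~\cite{Ka}, P\'erez--Traizet~\cite{PT}]\label{thm:PT}
For every admissible list there is a tower in $M_0$ with these directions, and it is unique up to translations. Its conformal compactification is the union of two disks exchanged by the reflection in a horizontal plane, and $\nu>0$ in the interior of one of them.
\end{theorem}

\begin{lemma}\label{lem:eucl}
These towers are nondegenerate.
\end{lemma}

\begin{proof}
We recall the argument of Cos\'in and Ros~\cite{CR}. A bounded Jacobi function $h$ extends smoothly to the sphere. We may assume that it is even or odd under the reflection. If it is odd, it is a multiple of $\nu$, because $\nu$ is a first Dirichlet eigenfunction on each disk.

Suppose that $h$ is even. By Montiel and Ros~\cite{MR}, the map $X(h)=hN+\nabla h$, with the gradient taken for the metric pulled back by $N$, is either constant or a branched minimal surface with Gauss map $N$ and planar ends. Conversely, every such surface is $X(h^*)$ for its support function $h^*$, which is a bounded Jacobi function. Planar ends have no flux and the genus is zero, so the conjugate of $X(h)$ is well defined, with planar ends. After a translation, its support function $h^*$ is odd, hence a multiple of $\nu$. Then $X(h^*)$ is constant. So is $X(h)$, which means that $h$ is a combination of the components of $N$.
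\end{proof}

\section{Compactness}\label{sec:compact}

Fix an admissible list $v$ and $\tau_0>0$. Let $\cT$ be the set of towers with directions $v$ in the spaces $M_\tau$, $0\leq\tau\leq\tau_0$. This section proves:

\begin{proposition}\label{prop:compact}
Every sequence $\Sigma_j$ in $\cT$ has a subsequence which, after translations, converges smoothly and with multiplicity one to some $\Sigma\in\cT$. Outside a fixed compact set, $\Sigma_j$ consists of $2n$ graphs over its asymptotic half-planes. These half-planes converge to those of $\Sigma$, and the graph functions are $O(e^{-3x/4})$ uniformly in $j$.
\end{proposition}

Distances and balls $B(p,R)$ in a surface are intrinsic.

\subsection{Area and curvature}

\begin{lemma}\label{lem:area}
In every $\Sigma\in\cT$, a ball of radius $R$ has area at most $16\pi nR$.
\end{lemma}

\begin{proof}
Rotate so that no $v_k$ is parallel to the $x$-axis, and set $u_\pm=x\pm t$. By \eqref{eq:sys}, $d{*du_\pm}=\pm2\tau\,du_\pm\wedge dy$. Hence the form
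\[
\alpha_\pm=*du_\pm\pm2\tau y\,du_\pm
\]
is closed. By Proposition~\ref{prop:basic}, $u_\pm$ tends to $+\infty$ on $n$ ends and to $-\infty$ on the others, and the period of $\alpha_\pm$ around each end is at most $4\pi$ in absolute value. Along a level curve of $u_\pm$ we have $\alpha_\pm=*du_\pm$. Stokes' theorem therefore gives, for every regular value $c$,
\[
\int_{\{u_\pm=c\}}|\nabla u_\pm|\leq4\pi n.
\]
Since $|\nabla u_\pm|\leq2$, the coarea formula yields $\int_{B(p,R)}|\nabla u_\pm|^2\leq16\pi nR$. Finally,
\[
|\nabla u_+|^2+|\nabla u_-|^2=2(2-N_1^2-\nu^2)\geq2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:curv}
The second fundamental forms of the surfaces in $\cT$ are uniformly bounded.
\end{lemma}

\begin{proof}
Each tower has bounded curvature. If there is no uniform bound, translate points of almost maximal curvature to the origin and rescale. A subsequence $\Sigma_j$ converges to a complete nonflat minimal immersion $S$ in $\R^3$ with no transverse self-intersection.

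The Gauss map of $S$ is holomorphic and nonconstant, so its preimages persist on $\Sigma_j$. By Proposition~\ref{prop:basic}, all but finitely many horizontal values are taken at most $2n-2$ times. Mo and Osserman~\cite{MO} proved that a complete minimal surface in $\R^3$ whose Gauss map takes five distinct values only finitely often has finite total curvature. So $S$ covers an embedded nonflat surface of finite total curvature. Such a surface has a catenoidal end, since otherwise a coordinate function would be bounded and harmonic. Thus $S$ contains a simple closed curve with nonzero flux.

On the corresponding curves of $\Sigma_j$, before rescaling, the flux of $(F_1,F_2,F_3)$ is nonzero and tends to zero. But by Proposition~\ref{prop:basic} this flux belongs to a finite set depending only on $v$, a contradiction.
\end{proof}

Consequently, every pointed sequence in $\cT$ has a subsequence converging, after translations, to a complete connected minimal immersion in some $M_\tau$. The limit has genus zero, bounded curvature, no transverse self-intersection, and satisfies the bound of Lemma~\ref{lem:area}.

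\subsection{Limits of towers}

A point $p$ of a surface is \emph{$\eps$-flat} if, in some adapted coordinates with origin $p$, a neighborhood of $p$ is a graph over $[-2,2]\times\Sp^1$ with $\|f\|_{C^4}\leq\eps$.

\begin{lemma}\label{lem:flat}
For every $\eps>0$ there are $m_0$ and $R$ such that, in every $\Sigma\in\cT$, the points which are not $\eps$-flat can be covered by $m_0$ balls of radius $R$.
\end{lemma}

\begin{proof}
For an open set $U\subset\Sigma$, let
\[
\mu(U)=\int_{\Sp^1\times\{0\}}\#\{p\in U\mid N(p)=e\}\,de.
\]
By Proposition~\ref{prop:basic}, $\mu(\Sigma)\leq4\pi(n-1)$. By a covering argument, it suffices to find $c,R_0>0$ such that $\mu(B(p,R_0))\geq c$ whenever $p$ is not $\eps$-flat. If there are none, we get points $p_j\in\Sigma_j$, not $\eps$-flat, with $\mu(B(p_j,j))\to0$. Let $S$ be a pointed limit.

Suppose that $\nu$ has no zero on $S$. Linear area growth and the coarea formula give an exhaustion of $S$ by compact domains $\Omega$ whose boundaries have bounded length. Since
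\[
\Big|\int_\Omega\nu\Big|=\Big|\int_{\partial\Omega}x\,dy\Big|\leq\operatorname{length}(\partial\Omega)^2,
\]
the function $\nu$ is integrable. A limit of $S$ along a divergent sequence of points then has $\nu\equiv0$ and linear area growth, so it finitely covers a vertical plane. Hence $S$ contains a graph $y=f(x,z)$ in which $z$ runs over a circle. At a maximum of $f(0,\cdot)$ we have $\nu=0$, a contradiction.

So $N=e_0$ is horizontal at some point of $S$. If $S$ is not contained in a vertical plane, this is an isolated critical point of $\langle\Pi,e_0\rangle$ with nonzero index. It persists on $\Sigma_j$ for all horizontal $e$ in a fixed neighborhood of $e_0$, contradicting $\mu(B(p_j,j))\to0$.

Therefore $S$ covers a vertical plane, with finite degree $d$ by the area bound. Near $p_j$, the surface $\Sigma_j$ is a graph of a function $f_j$ with period $2\pi d$ in $z$. The difference $f_j(0,z+2\pi)-f_j(0,z)$ has mean zero, so it vanishes somewhere. As $\Sigma_j$ is embedded, $d=1$. Then $p_j$ is $\eps$-flat for large $j$, a contradiction.
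\end{proof}

Flat regions cannot bend. Indeed, let $p$ be $\eps$-flat and let $\gamma$ be the circle $\{x=0\}$ of the graph. Then
\[
|\Phi(\gamma)-(2\pi,0)|+|T_{\Pi(p)}(\gamma)|\leq C\eps,
\]
so near $p$ the surface is also a graph over the vertical plane above the axis of $\gamma$, with $C^4$ norm at most $C'\eps$. The circles through nearby $\eps$-flat points are homologous and have the same axis. Hence this graph continues, \emph{over the same plane and with the same bound}, for as long as its points are $\eps$-flat. We fix $\eps$ small enough for this to hold, with $C'\eps\leq\eps_0$.

Now take a sequence $\Sigma_j\in\cT$ with $\tau_j\to\tau$. Passing to a subsequence, we find points $q_j^1,\dots,q_j^m\in\Sigma_j$ which are not $\eps$-flat, whose mutual distances diverge, and such that every point which is not $\eps$-flat lies within a fixed distance of one of them. Here $m\geq1$, since $\Sigma_j$ is not an annulus. Let $S^i$ be the pointed limit at $q_j^i$.

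Outside a ball, $S^i$ is covered by graphs as above, and these are finite in number by the area bound. So $S^i$ is the union of a compact connected \emph{core} and finitely many half-infinite graphs, which are Scherk ends by Lemma~\ref{lem:end}. In particular $S^i$ is proper. By the maximum principle it covers an embedded surface, which is two-sided as in Proposition~\ref{prop:basic}. The sheets of $\Sigma_j$ over this surface are disjoint, hence ordered, so the covering is trivial. Finally, $S^i$ is not a vertical plane, because $q_j^i$ is not $\eps$-flat. Thus \emph{each $S^i$ is a tower}. In the same way, a limit at points whose distances to all the $q_j^i$ diverge has two Scherk ends, so it is a vertical plane.

For large $j$, the surface $\Sigma_j$ consists of $m$ cores, close to those of the $S^i$, and of annuli which are graphs over vertical planes. Each annulus is either an end of $\Sigma_j$ or joins two boundary circles of cores. Since the genus is zero, the cores and the compact annuli form a tree.

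If $m=1$, all the annuli are ends. Their fluxes and axes converge, and Lemma~\ref{lem:end} gives the uniform decay. So Proposition~\ref{prop:compact} follows once we show that $m=1$.

\subsection{Towers do not split}

\begin{lemma}\label{lem:alone}
If $q_j'\in\Sigma_j$ and the distance from $q_j'$ to $q_j^i$ diverges, then $|\Pi(q_j')-\Pi(q_j^i)|\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, after one sequence of translations, disjoint pieces of $\Sigma_j$ converge to $S=S^i$ and to a tower or vertical plane $S'$. These have no transverse intersection, so by the maximum principle they are equal or disjoint.

If $S'=S$, the normalized difference of the two sheets converges to a positive Jacobi function on $S$, so $S$ is stable. The Jacobi function $\nu$ decays exponentially, so $|\nu|$ minimizes the second variation and is a Jacobi function too. But $\nu=-f_z/W$ has zeros on each end, and $\nu\not\equiv0$. This contradicts the strong maximum principle.

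If $S\cap S'=\emptyset$, their ends are asymptotic to pairwise distinct half-planes by Lemma~\ref{lem:end}. Let $S'_h$ be the vertical translate of $S'$ by $h\in\Sp^1$. Then $S'_h\neq S$, and $S\cap S_h'$ lies in a compact set independent of $h$. The set of $h$ for which $S_h'$ meets $S$ is therefore closed, and it is open by the maximum principle. It does not contain $0$, so it is empty. In other words, $\Pi(S)\cap\Pi(S')=\emptyset$.

A proper path in $S$ joining two consecutive ends projects to a path which separates, near infinity, the sector between these ends from the other sectors. Since $\Pi(S')$ is connected, all the ends of $S'$ lie in one such sector, whose angle is less than $\pi$. This is impossible, because their directions add up to zero.
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $I$ be a set of cyclically consecutive indices, with $|I|$ odd and $3\leq|I|\leq2n-3$. Then $|\sum_{k\in I}v_k|\neq1$.
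\end{lemma}

\begin{proof}
We use a classical observation. Consider an odd number, at least three, of unit vectors ordered along an arc of length at most $\pi$. Let $e$ be the middle one, and pair the others symmetrically. A pair making angles $\alpha$ and $\beta$ with $e$ contributes $\cos\alpha+\cos\beta\geq0$ to the component of the sum along $e$, with equality only if $\alpha+\beta=\pi$. So if the sum has length $1$, then the arc has length $\pi$ and every vector other than $e$ is one of its endpoints.

Suppose $|\sum_Iv_k|=1$. The same then holds for the complement of $I$. The two sets span arcs of total length at most $2\pi$, so the observation applies to one of them. That arc has length $\pi$, so the observation applies to the other as well, and the two arcs have the same endpoints. Then $2n-2$ vectors are parallel to one line, with $n\geq3$, which contradicts admissibility.
\end{proof}

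\begin{proof}[End of the proof of Proposition~\ref{prop:compact}]
Suppose $m\geq2$. Passing to a subsequence, we may assume that the tree and the distribution of the ends among the cores do not depend on $j$. Say that the first core is a leaf, and let $I$ be the set of ends of $\Sigma_j$ attached to it. The tower $S^1$ has the directions $v_k$, $k\in I$, and exactly one more. By Proposition~\ref{prop:basic}, $|I|$ is odd, $|I|\geq3$ and $|\sum_Iv_k|=1$. The tree has a second leaf, so $|I|\leq2n-3$.

Translate $q_j^1$ to the origin. Let $C=\{|\Pi|\leq\rho\}$, with $\rho$ so large that $S^1\setminus C$ consists of the ends of $S^1$, each meeting $\partial C$ transversally along one circle. By Lemma~\ref{lem:alone}, for large $j$ the whole of $\Sigma_j\cap C$ is a single sheet close to $S^1\cap C$. So $\Sigma_j\setminus C$ consists of the ends in $I$ and one further component, which contains all the other ends. The ends in $I$ cut the exterior of $C$ into sectors, and this last component lies in one of them. Hence $I$ is consecutive, contradicting Lemma~\ref{lem:polygon}.
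\end{proof}

\section{Saddle towers in Heisenberg space}\label{sec:towers}

We keep the admissible list $v$ and the number $\tau_0$. Note that $\sum\ell_k=0$, and that each $\ell_k$ is a null vector of $x^2+y^2-t^2$.

\subsection{Towers as zeros of a Fredholm map}

Let $p=(p_1,\dots,p_{2n-3})$ be distinct points of $\C\setminus\{0,1\}$. Set $(p_{2n-2},p_{2n-1},p_{2n})=(0,1,\infty)$, and let $S_p$ be the Riemann sphere punctured at all the $p_k$. Near $p_k$ we use the coordinates $e^{-s-i\varphi}=w-p_k$, or $1/w$ at infinity. The harmonic map
\[
Y_p=-\sum_{k<2n}\ell_k\log|w-p_k|
\]
equals $\ell_ks+\const+O(e^{-s})$ on the $k$-th end.

Let $H^j_{1/2}$ be the space of sections which are locally in $H^j$ and whose product with $e^{s/2}$ is in $H^j$ on each cylindrical end. We define two spaces:
\begin{itemize}
\item $\cY_p$ is the affine space of maps $Y_p+\eta:S_p\to\R^3$, taken modulo constants, where $\eta$ is the sum of a map in $H^4_{1/2}$ and of a smooth map which is constant on each end;
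\item $\cW_p$ is the space of $\R^3$-valued $2$-forms in $H^2_{1/2}$ with zero integral.
\end{itemize}
For $Y=(x,y,t)\in\cY_p$, set
\[
\cF(\tau,p,Y)=d{*dY}-2\tau\,(dt\wedge dy,\ dx\wedge dt,\ dx\wedge dy),\qquad
\mathfrak h=(x_w^2+y_w^2-t_w^2)\,dw^2.
\]
Since $ds\wedge ds=0$, the form $\cF$ is in $H^2_{1/2}$. Its integral vanishes by Stokes' theorem and $\sum\ell_k=0$. So $\cF\in\cW_p$.

The identity $\det(Y_w,Y_w,Y_{\bar w})=0$ shows that $\bar\partial\mathfrak h$ is a bilinear expression in $\cF$ and $dY$. So $\mathfrak h$ is holomorphic when $\cF=0$. Because $\ell_k$ is null, $\mathfrak h$ decays on the cylindrical ends, and so it has at most simple poles. A \emph{solution} is a triple $(\tau,p,Y)$ with $\cF=0$ and $\mathfrak h=0$.

To obtain charts near $p^0$, choose diffeomorphisms $\Psi_p$ of the sphere which depend smoothly on $p$, with $\Psi_{p^0}=\mathrm{id}$. We require that $\Psi_p$ be the translation by $p_k-p_k^0$ near $p^0_k$ for $k\leq2n-3$, and the identity near $0,1,\infty$. Pulling back by $\Psi_p$ identifies $\cY_p$ and $\cW_p$ with $\cY_{p^0}$ and $\cW_{p^0}$, and in such a chart $\cF$ is smooth. Changes of charts are homeomorphisms, which defines a Hausdorff topology on the set of triples. We will not need them to be differentiable.

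\begin{lemma}\label{lem:Z}
The towers with directions $v$, taken up to translations, correspond bijectively to an open subset $\cZ$ of the set of solutions. The set $\cZ_0=\cZ\cap\{0\leq\tau\leq\tau_0\}$ is compact.
\end{lemma}

\begin{proof}
Orient a tower as in Proposition~\ref{prop:basic}. It is conformally equivalent to a unique $S_p$, with the $k$-th end at $p_k$, and $Y=(x,y,t)\in\cY_p$ is a solution by \eqref{eq:sys}.

Conversely, a solution is smooth, and $Y=\ell_ks+\const+O(e^{-s/2})$ on the ends by elliptic estimates. The form
\begin{equation}\label{eq:dz}
dz=-{*dt}-\tau(y\,dx-x\,dy)
\end{equation}
is closed, and letting $s\to\infty$ shows that its period around each end is $\pm2\pi$. So it defines a map $X=(x,y,z):S_p\to M_\tau$, unique up to translations, which is conformal and harmonic by \eqref{eq:harm}. In coordinates adapted to the asymptotic line of an end,
\[
X=(s,0,\pm\varphi)+\const+O(e^{-s/2}),
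\]
locally uniformly in the solution. Thus the ends are Scherk ends with directions $v_k$.

If $X$ parametrizes a tower, its asymptotic half-planes are distinct by Lemma~\ref{lem:end}. For nearby solutions the ends then remain disjoint and in the same order, and the compact part remains embedded. Hence $\cZ$ is open.

Consider a sequence converging as in Proposition~\ref{prop:compact}. The punctures converge, the maps $Y$ converge smoothly on compact sets, and the estimate of Proposition~\ref{prop:basic}, Point~2, holds uniformly (see Appendix~\ref{sec:app}). Since $3/4>1/2$, the triples converge.
\end{proof}

\begin{lemma}\label{lem:fred}
The partial derivative $\partial_Y\cF$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
Rotate so that $\ell_k=(1,0,\pm1)$. On the $k$-th end, the operator converges exponentially to $\partial_s^2+\partial_\varphi^2-2\tau B\partial_\varphi$, where
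\[
B(a_1,a_2,a_3)=(\pm a_2,\ a_3\mp a_1,\ a_2).
\]
Since $B^3=0$, the indicial equation for the $j$-th Fourier mode is $(\xi^2-j^2)^3=0$, whatever $\tau$ is. The weight $1/2$ is not an indicial root, so the operator is Fredholm~\cite{LM}. Letting $\tau$ go to $0$ with $Y$ fixed shows that it has the index of $d{*d}$. This last operator is an isomorphism from the vector space underlying $\cY_p$ onto $\cW_p$.
\end{proof}

Choose $r>0$ such that, on $\cZ_0$, the finite punctures are more than $4r$ apart. We restrict to triples with this property, and to charts in which $\Psi_p$ is a translation on the disks of radius $2r$ about the $p_k^0$. Define
\[
\cR(p,Y)=\Big(\oint_{|w-p_k|=r}(x_w^2+y_w^2-t_w^2)\,dw\Big)_{k\leq2n-3}\in\C^{2n-3}.
\]
This map is smooth in the charts. A nonzero meromorphic quadratic differential on the sphere has at least four poles, counted with multiplicity. So the solutions are exactly the zeros of $(\cF,\cR)$.

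\begin{lemma}\label{lem:iso}
At a nondegenerate tower, the derivative of $(\cF,\cR)$ with respect to $(p,Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
The index is zero by Lemma~\ref{lem:fred}. Let $(\dot p,\dot Y)$ be in the kernel. The variation of $\mathfrak h$ is holomorphic, with at most simple poles at $0,1,\infty$ and no other poles, so it vanishes. The variation of the right-hand side of \eqref{eq:dz} is closed and has no periods, so it is the differential of a function $\dot z$. The field $\dot X=(\dot x,\dot y,\dot z)$ preserves harmonicity and conformality to first order. Hence $h=\langle\dot X,N\rangle$ is a Jacobi function.

In adapted coordinates on an end, $\dot x$ and $\dot y$ are bounded, and $dz=-{*dt}-2\tau y\,dx$ gives $\dot z=O(s)$. Since $\nu$ decays exponentially, $h$ is bounded. By nondegeneracy, we may subtract a combination of the $F_i$ from $\dot X$ so that $h=0$. This changes $\dot Y$ only by a constant.

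Now $\dot X=dX(V)$, where $|V|=O(s)$ in the cylindrical metric. So $V$ extends continuously to the sphere and vanishes at the punctures. Let $\dot\Psi$ be the derivative of $\Psi_p$ in the direction $\dot p$. The fields $V$ and $\dot\Psi$ induce the same variation of the conformal structure, so $V-\dot\Psi$ is holomorphic on the sphere. It vanishes at $0,1,\infty$, hence everywhere. Evaluating at $p_k$ gives $\dot p=0$. Then $\dot\Psi=0$ and $V=0$, so $\dot Y$ is constant.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:exist}
For every admissible list $v$ and every $L>0$, there is a saddle tower of period $L$ in $\Nil_3$ whose ends have directions $v_1,\dots,v_{2n}$. In particular, $2n\geq4$ pairwise distinct unit vectors are the directions of a saddle tower of period $L$ if and only if their sum is zero.
\end{theorem}

\begin{proof}
Take $\tau_0=L/4\pi$. Smooth compactly supported forms with zero integral are dense in $\cW_p$, and $\cZ_0$ is compact. So there is a finite-dimensional space $E$ of smooth $\R^3$-valued $2$-forms on the sphere, with zero integral, such that
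\[
E+\operatorname{range}\partial_Y\cF=\cW_p\quad\text{at every point of }\cZ_0.
\]
Consider the set of $(\tau,p,Y,e)$ with $e\in E$ and $\cF(\tau,p,Y)=e$. By Lemma~\ref{lem:fred} and the implicit function theorem in each chart, a neighborhood $\cN$ of $\cZ_0\times\{0\}$ in this set is a topological manifold of dimension $1+(4n-6)+\dim E$. Since $\cZ$ is open in the set of solutions, we may assume that $\cN$ contains no solution outside $\cZ$. The map
\[
G:\cN\to\R\times\C^{2n-3}\times E,\qquad G(\tau,p,Y,e)=(\tau,\cR(p,Y),e),
\]
is a continuous map between manifolds of the same dimension. The preimage of the segment $K=[0,\tau_0]\times\{0\}\times\{0\}$ is the compact set $\cZ_0\times\{0\}$.

As $K$ is compact and connected with compact preimage, the mod $2$ degree of $G$ is defined over each point of $K$ and does not depend on that point~\cite[VIII.4]{Do}. By Theorem~\ref{thm:PT}, the point $(0,0,0)$ has exactly one preimage. By Lemmas~\ref{lem:eucl} and~\ref{lem:iso}, $G$ is a local homeomorphism there. So the degree is $1$, and $(\tau_0,0,0)$ has a preimage, which is the required tower.

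For the last assertion, a list of distinct vectors with zero sum is admissible, and the condition is necessary by Proposition~\ref{prop:basic}.
\end{proof}

\subsection{Uniqueness}

The next proof is an infinitesimal form of Hopf's argument. Daniel and Mira~\cite{DM} use a related argument for spheres whose Gauss map is a diffeomorphism.

\begin{proposition}\label{prop:four}
Every tower with four ends is nondegenerate.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:eucl} we may assume $\tau>0$.

\medskip\noindent\emph{Step 1: the Gauss map is a local diffeomorphism.}
Let $a$ and $b$ be the norms of the conformal and anticonformal parts of $dN$, so that the Jacobian of $N$ is $a^2-b^2$. We use three results of Daniel~\cite[Sections~3 and~5]{Da}, rescaled to $\Nil_3(\tau)$:
\begin{itemize}
\item $a=\tau\nu^2$;
\item where $\nu\neq0$, the map $N$ is harmonic for the hyperbolic metric $\nu^{-2}g_{\Sp^2}$ of a hemisphere;
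\item its Hopf differential is a constant multiple of the Abresch--Rosenberg differential $Q$, which is holomorphic on all of $\Sigma$.
\end{itemize}
Hence $|Q|$ is a positive constant times $ab/\nu^2=\tau b$.

If $Q\equiv0$, then $|d\nu|\leq\tau\nu^2$. Since $\nu$ has zeros, this forces $\nu\equiv0$, which is false. By Lemma~\ref{lem:end}, $dN=O(e^{-x})$ on each end, so $Q$ has at most simple poles at the four punctures. As $Q$ has degree $-4$, it has four simple poles and no zero. So $b>0$ everywhere and $b$ is comparable to $e^{-x}$ on each end. In particular, the coefficient $\lambda$ of Lemma~\ref{lem:end} is nonzero on each end.

On $\{\nu\neq0\}$, the Bochner formulas for harmonic maps into the hyperbolic plane~\cite{SY} show that $u=\log(b/a)$ satisfies
\[
\Delta u=2\nu^{-2}(b^2-a^2)=2\tau^2\nu^2(e^{2u}-1).
\]
The function $u$ tends to $+\infty$ near $\{\nu=0\}$, and also at infinity, where $a=O(e^{-2x})$. By the strong maximum principle, $u>0$. Thus $a<b$ on all of $\Sigma$.

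Let $J=(J_1,J_2,J_3)$. Where $\Sigma$ is a graph $z=g(x,y)$, we have
\[
N=\nu(-g_x-\tau y,\,-g_y+\tau x,\,1),\qquad J=\nu(-g_x+\tau y,\,-g_y-\tau x,\,1).
\]
So $\det(N,N_x,N_y)$ and $\det(J,J_x,J_y)$ both equal $\nu^3(g_{xx}g_{yy}-g_{xy}^2+\tau^2)$. By continuity,
\[
\det(J,J_w,J_{\bar w})=\det(N,N_w,N_{\bar w})\neq0\quad\text{on all of }\Sigma.
\]

\medskip\noindent\emph{Step 2: a quadratic differential.}
Let $h$ be a bounded Jacobi function. By Step~1, there is a unique map $c:\Sigma\to\R^3$ with $c\cdot J=h$ and $c\cdot dJ=dh$. Differentiating, and using that $h$ and $J$ solve the same Jacobi equation, we get
\[
c_w\cdot J=0,\qquad c_w\cdot J_{\bar w}=0,\qquad\sigma:=c_w\cdot J_w=h_{ww}-c\cdot J_{ww}.
\]
The expression $\sigma\,dw^2$ is a globally defined quadratic differential. Since $J_{w\bar w}$ is proportional to $J$ and $c_{\bar w}\cdot J_w=0$,
\begin{equation}\label{eq:vekua}
\sigma_{\bar w}=c_{w\bar w}\cdot J_w=-c_{\bar w}\cdot J_{ww}=-\beta\bar\sigma,
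\qquad\text{where }\beta=\frac{\det(J,J_w,J_{ww})}{\det(J,J_w,J_{\bar w})}.
\end{equation}
Neither $\sigma$ nor $\beta$ changes if we change the basis of the span of the $J_i$, or add to $h$ an element of this span.

\medskip\noindent\emph{Step 3: the ends.}
In adapted coordinates on an end,
\[
J_1=-f_x/W,\qquad J_2=(1+2\tau xf_z)/W,\qquad J_3=-f_z/W.
\]
Since $\lambda\neq0$, the span of the $J_i$ has a basis of the form
\[
1+O(|\zeta|^{1/2}),\qquad\Re\zeta+O(|\zeta|^{3/2}),\qquad\Im\zeta+O(|\zeta|^{3/2}).
\]
By our convention, each derivative in $\zeta$ or $\bar\zeta$ lowers the exponents by one. Expanding the determinants in this basis gives $\beta=O(|\zeta|^{-1/2})$.

The Jacobi potential vanishes on vertical planes, so $(\partial_s^2+\partial_\varphi^2)h=O(e^{-3s/4})\,h$. Separation of variables gives $h=\const+O(e^{-3s/4})$, and likewise for $J_2$. After subtracting a multiple of $J_2$, we have $h=O(e^{-3s/4})$, and the equation then gives $h=\Re(\kappa\zeta)+O(|\zeta|^{3/2})$ for some $\kappa\in\C$. Subtracting a combination of $J_1$ and $J_3$, we may assume $h=O(|\zeta|^{3/2})$. In the basis above,
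\[
c=\big(O(|\zeta|^{3/2}),\,O(|\zeta|^{1/2}),\,O(|\zeta|^{1/2})\big),
\]
and therefore $\sigma=O(|\zeta|^{-1/2})$.

\medskip
By \eqref{eq:vekua}, $\bar\partial\sigma=\theta\sigma$ for a $(0,1)$-form $\theta$ which is in $L^3$ on the sphere. Solve $\bar\partial\psi=\theta$ with $\psi\in W^{1,3}\subset C^0$. Then $e^{-\psi}\sigma\,dw^2$ is holomorphic, and its singularities at the punctures are removable. Hence it vanishes. So $c$ is constant and $h=c\cdot J$.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $v$ be admissible. The saddle tower of period $L$ with directions $v$ is unique up to translations if $n=2$ and $L>0$ is arbitrary, or if $n\geq3$ and $L$ is smaller than a constant depending on $v$. In particular, saddle towers with four ends in $\Nil_3$ are classified up to isometry by their period and by an angle in $(0,\pi/2]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:iso}, the projection $\tau:\cZ_0\to[0,\tau_0]$ is a local homeomorphism at every nondegenerate tower. Its fiber over $0$ is a single nondegenerate point. Since $\cZ_0$ is compact, the fibers over small values of $\tau$ are single points too.

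If $n=2$, Proposition~\ref{prop:four} shows that the projection is a local homeomorphism everywhere. By compactness it is a covering, and it has one sheet. Finally, the directions of a tower with four ends add up to zero and are not all parallel. So they have the form $v_1,v_2,-v_1,-v_2$ with $v_1,v_2$ independent. Such a list is admissible, and is determined up to rotation by the angle between the two lines.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:end}}\label{sec:app}

\emph{Point 1.} Equation~\eqref{eq:graph} is equivalent to
\[
(1+f_z^2)D^2f-f_z\,(Df)\,\big(D(f_z)+\partial_z(Df)\big)+\big(1+(Df)^2\big)f_{zz}=0.
\]
It has the form $\Delta f=q(f,\nabla f,\nabla^2f)$, where $\Delta=\partial_x^2+\partial_z^2$ and $q$ is a polynomial. Each monomial of $q$ has degree at least two and contains one of $f_z$, $f_{xz}$, $f_{zz}$. So $h=f_z$ solves $\Delta h=Ph$, where $P$ is a second order linear operator whose coefficients are $O(\eps_0)$ in $C^1$. Moreover, $h$ has mean zero on each circle $\{x=\const\}$.

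On functions with this last property, the Green's function of $\Delta$ decays like $e^{-|x-x'|}$. Hence, on $A=[0,l]\times\Sp^1$ with $l\geq2$, and with the weight $\rho=e^{-3x/4}+e^{-3(l-x)/4}$, Schauder's estimates give
\[
\|h/\rho\|_{C^{2,1/2}(A)}\leq C\big(\|(\Delta h)/\rho\|_{C^{0,1/2}(A)}+\|h\|_{C^{2,1/2}(\partial A)}\big),
\]
with $C$ independent of $l$. For small $\eps_0$ we absorb the term $Ph$. Letting $l\to\infty$ and using interior estimates, we get $f_z=O(e^{-3x/4})$. The equation then gives $f_{xx}=O(e^{-3x/4})$. As $f$ is bounded, $f=c+O(e^{-3x/4})$. If $c=0$, then $\Delta f=O(e^{-3x/2})$, and the stated expansion follows by separation of variables.

\medskip
\emph{Point 2.} Otherwise, the difference of the two graph functions is a positive, exponentially decaying solution $h$ of a linear elliptic equation which converges to $\Delta h=0$ as $x\to\infty$. By Harnack's inequality, the functions $h(x+l,z)/h(l,0)$ subconverge, as $l\to\infty$, to positive harmonic functions on $\R\times\Sp^1$. These are constant. So $h(l+1,0)/h(l,0)\to1$, which contradicts exponential decay.

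\medskip
\emph{Point 3.} The induced metric is
\[
dx^2+df^2+(dz+2\tau f\,dx)^2=dx^2+dz^2+O(e^{-3x/4}).
\]
In the coordinate $\zeta_0=e^{-x\mp iz}$, its Beltrami coefficient is of class $C^{0,3/4}$ and vanishes at $\zeta_0=0$. By Schauder theory for the Beltrami equation, a holomorphic coordinate $\zeta$ is a $C^{1,3/4}$ diffeomorphism, with $\zeta=\kappa\zeta_0+O(|\zeta_0|^{7/4})$ and $\kappa\neq0$. Taking logarithms gives the claim, and interior estimates on the cylinder give it for the derivatives.

This estimate is uniform along a sequence converging as in Proposition~\ref{prop:compact}. To see this, identify $\Sigma_j$ with $\Sigma$ by diffeomorphisms which converge smoothly on compact sets and match the coordinates $(x,z)$ on the ends. The Beltrami coefficients are then bounded in $C^{0,3/4}$ on the compactified surface, and they converge uniformly. So the normalized uniformizing maps are bounded in $C^{1,3/4}$ and converge in $C^1$ to that of $\Sigma$. \qed

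\end{document}
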